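\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{{\mathbb{S}^{d-1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bog}{\mathcal{B}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cp}{Cap}

\title[Removable sets for the Navier--Stokes equations]{Removable sets for bounded solutions of the stationary Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Painlev\'e problem for the stationary incompressible Navier--Stokes equations in every dimension $d\geq 2$: a closed set is removable for bounded velocity fields if and only if it is polar. Nothing is assumed about the geometry of the set, or about the behaviour of the pressure and of the velocity gradient near it. In three dimensions we also give a necessary and sufficient condition for an unbounded solution to extend across a polar set. Finally, we show that the largest drag of a bounded Stokes flow outside a compact set is comparable to the Newtonian capacity of the set. The main tool is a decomposition of the pressure on the sublevel sets of an arbitrary bounded Newtonian potential.
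\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the stationary Navier--Stokes equations
\begin{equation}\label{NS}
\begin{cases}
-\Delta u+\dv(u\otimes u)+\nabla p=0,\\
\dv u=0
\end{cases}
\end{equation}
in $D\setminus K$, where $D\subset\R^d$ is open and $K$ is relatively closed in $D$. No boundary condition is imposed on $K$. We ask for which sets $K$ every bounded velocity field that solves \eqref{NS} in $D\setminus K$ is a solution in the whole of $D$. This is the analogue for viscous flow of Painlev\'e's problem on bounded analytic functions. For harmonic functions the removable sets are the polar sets \cite{Carleson}. We prove that the answer for \eqref{NS} is the same.

\medskip

Removable sets for elliptic equations are a classical subject \cite{Carleson,HP,Serrin}. For \eqref{NS}, most of the literature deals with a single point. When $d=3$, Dyer and Edmunds \cite{DE} showed that the origin is removable if $u,p\in L^{q}$ for some $q>3$. Shapiro \cite{Sh74,Sh76} dispensed with the hypothesis on the pressure. After further work of Choe and Kim \cite{CK}, Kim and Kozono \cite{KK} proved that either of the conditions $u\in L^3$ and $|u|=o(|x|^{-1})$ suffices. Under the bound $|u|\le C|x|^{-1}$ the singularity acts as a point force, see Miura and Tsai \cite{MT}. More recently, Li, Li and Yan \cite{LLY} proved that a singular ray of a $(-1)$-homogeneous solution is removable if $u$ grows less than logarithmically near it.

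Sets of capacity zero were considered for \eqref{NS} by Shapiro \cite{Sh73}. We have not been able to consult that paper; as far as we know, it concerns pairs $(u,p)$ in a class that also restricts the pressure. We are not aware of an earlier result for general polar sets in which the only hypothesis is a bound on the velocity.

\medskip

The difficulty lies in the pressure. For harmonic functions one tests the equation with $\eta^2u$, where $\eta$ vanishes near $K$ and has bounded Dirichlet energy. For \eqref{NS} this leaves the term $\int p\,u\cdot\nabla\eta^2$. Near a point or a line, $p$ can be controlled by integrating the interior estimate $|\nabla p|\le C\dist(\cdot,K)^{-2}$. A polar set, however, may have Minkowski dimension $d$, and then no negative power of the distance is integrable. The usual estimate of $p$ by $\nabla u$ in the complement of a neighbourhood of $K$ does not help either, because its constant depends on the shape of the neighbourhood. Nor can one eliminate $p$ by taking the curl, since for the vorticity equation even a point in the plane is not removable (Remark \ref{r.curl}).

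\medskip

We estimate the pressure only outside an enlargement of $K$ whose capacity is under control, by duality with a solution of the divergence equation that vanishes on the enlarged set. This device was used by Giunti and H\"ofer \cite{GH} for Poisson clouds of small balls, where the enlargement comes from a covering with finitely many scales. An arbitrary polar set has no such structure. Our enlargements are the superlevel sets of a Newtonian potential $U$, and the divergence equation is solved by keeping, in Bogovski\u{\i}'s formula \cite{Bog}, only those lines along which a localized potential is small. This leads to a bound for the pressure on $\{U<t\}$ in terms of the velocity gradient on $\{U<s\}$, with a constant that is polynomial in $(s-t)^{-1}$. The polynomial dependence allows us to close the energy estimate by iterating over the levels of $U$, without any a priori information near $K$.

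\section{Setting and main results}

Let $D\subset\R^d$, $d\ge2$, be open and bounded, and let $K\subset D$ be relatively closed. Together with \eqref{NS} we consider the Stokes system
\begin{equation}\label{St}
-\Delta u+\nabla p=\dv G,\qquad \dv u=0,
\end{equation}
with a matrix field $G\in L^1_{\rm loc}$. We say that $u\in L^1_{\rm loc}(O)$ solves \eqref{St} in an open set $O$ if the equations hold in $O$ for some distribution $p$. By de Rham's theorem, this means that $\dv u=0$ and
\begin{equation}\label{weak}
\int G:\nabla\varphi-u\cdot\Delta\varphi=0\qquad\text{for all }\varphi\in C_c^\infty(O;\R^d)\text{ with }\dv\varphi=0.
\end{equation}
A field $u\in L^2_{\rm loc}(O)$ solves \eqref{NS} if it solves \eqref{St} with $G=-u\otimes u$. Since $\Delta p=\dv\dv G$, elliptic regularity gives $p\in L^2_{\rm loc}(O)$ and $u\in H^1_{\rm loc}(O)$ whenever $G\in L^2_{\rm loc}(O)$. Locally bounded solutions of \eqref{NS} are smooth.

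\subsection{Notation}
We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $d$. Open balls are denoted by $B_r(x)$, and $B_r=B_r(0)$. We use $(\nabla u)_{ij}=\partial_ju_i$ and $(\dv F)_i=\sum_j\partial_jF_{ij}$. The Hardy--Littlewood maximal operator is $\mathcal M$.

For $d\ge3$ and a finite measure $\mu\geq0$ of mass $\|\mu\|$, let
\[
U^\mu:=|\cdot|^{2-d}*\mu,\qquad I\mu:=|\cdot|^{1-d}*\mu .
\]
By differentiation and by the Riesz composition formula,
\begin{equation}\label{energy}
|\nabla U^\mu|\lesssim I\mu,\qquad \|I\mu\|_{L^2}^2\lesssim\int U^\mu\,d\mu .
\end{equation}
The capacity $\Cp(E)$ of a compact set $E$ is the largest mass of a measure $\mu$ on $E$ with $U^\mu\le1$. We use the following classical facts \cite{AG,Landkof}. The capacity is homogeneous of degree $d-2$, countably subadditive and continuous along decreasing sequences of compact sets. Moreover,
\begin{equation}\label{cap}
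|E|\lesssim\Cp(E)^{\frac d{d-2}},\qquad \Cp(E)\le\|\mu\|/t\quad\text{if $U^\mu\ge t$ on $E$ up to a polar set}.
\end{equation}
The set $K$ is polar if its compact subsets have capacity zero (logarithmic capacity if $d=2$). Equivalently, some superharmonic function on $\R^d$ is infinite on $K$. In this case $|K|=0$, and $B\setminus K$ is connected for every open ball $B\subset D$.

\subsection{Main results}

\begin{thm}\label{t.main}
Let $d\ge2$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $K$ is polar.
\item Every $u\in L^\infty(D)$ that solves \eqref{NS} in $D\setminus K$ solves \eqref{NS} in $D$, and is therefore smooth in $D$.
\item Every $u\in C(\overline D)$ that solves \eqref{NS} in $D\setminus K$ solves \eqref{NS} in $D$.
\item Every $u\in L^\infty(D\times(0,1))$ that solves the time-dependent Navier--Stokes equations in $(D\setminus K)\times(0,1)$ solves them in $D\times(0,1)$.
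\end{enumerate}
The same holds for the Stokes equations without forcing.
\end{thm}

In (iv), a solution is a divergence-free field with $\iint u\cdot(\partial_t\varphi+\Delta\varphi)+u\otimes u:\nabla\varphi=0$ for all smooth, compactly supported, divergence-free $\varphi$.

\medskip

In three dimensions we can treat unbounded solutions up to the critical growth.

\begin{thm}\label{t.growth}
Let $d=3$, let $K$ be polar, and let $(u,p)$ be a smooth solution of \eqref{NS} in $D\setminus K$. For a closed ball $B\subset D$ set
\[
A(B):=\limsup_{\lambda\to\infty}\ \lambda\,\Cp\bigl(B\cap(K\cup\{|u|\ge\lambda\})\bigr).
\]
\begin{enumerate}[label=(\roman*)]
\item If $A(B)<\infty$ for all $B$, then $u\in L^{3,\infty}_{\rm loc}(D)$, $p\in L^1_{\rm loc}(D)$, $\dv u=0$ in $D$, and the distribution $-\Delta u+\dv(u\otimes u)+\nabla p$ is a vector-valued Radon measure carried by $K$.
\item The pair $(u,p)$ extends to a smooth solution in $D$ if and only if $A(B)=0$ for all $B$.
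\end{enumerate}
\end{thm}

By \eqref{cap}, a bound $|u|\le\eps U^\nu+C$ on $B\setminus K$ implies $A(B)\le\eps\|\nu\|$. Hence a singularity on a polar set is removable as soon as it is of smaller order than some Newtonian potential. Taking for $\nu$ a Dirac mass, or the length measure on a segment, one recovers the condition $o(|x|^{-1})$ of \cite{KK} and the theorem of \cite{LLY}. Landau's solutions (see \cite{MT}) show that $A(B)<\infty$ does not imply removability.

\medskip

Our last result is a quantitative form of Theorem \ref{t.main}. Let $d\geq 3$ and let $K\subset\R^d$ be compact. If $(u,p)$ solves \eqref{St} with $G=0$ in $\R^d\setminus K$, its drag is $\mathcal F(u):=\int_{\partial B_R}(\nabla u-p\,\mathrm{Id})\,n$, for any $B_R\supset K$. In analogy with analytic capacity, let $\gamma(K)$ be the supremum of $|\mathcal F(u)|$ over all such solutions with $|u|\le1$ and $u(x)\to0$ as $|x|\to\infty$. These solutions need not have finite energy or boundary values on $K$.

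\begin{thm}\label{t.drag}
For $d\ge3$ and every compact $K\subset\R^d$ we have $\Cp(K)\lesssim\gamma(K)\lesssim\Cp(K)$. In particular, $\gamma$ is countably subadditive on compact sets up to a dimensional constant.
\end{thm}

\begin{rem}\label{r.curl}
It is essential that the pressure is single-valued. In the plane, the field $u=\nabla^\perp(|x|^2\log|x|)$ is continuous but not smooth at the origin. Its vorticity $4\log|x|+4$ is radial and harmonic in $\R^2\setminus\{0\}$, so the stationary vorticity equation holds there. The corresponding pressure increases by $8\pi$ along a loop around the origin.
\end{rem}

\subsection{Proof of the main results}

Everything rests on the following lemma, which is proved in Section \ref{s.pressure}. The sets $O$ and $O'$ in it need not be regular or connected.

\begin{lem}[\bf Decomposition of the pressure]\label{l.pressure}
Let $d\ge3$, $N\ge1$, and let $0\le\mu\in C_c^\infty(\R^d)$ satisfy $U^\mu\le N$. Given $t>0$ and a ball $B_r(x_0)$, set
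\[
O':=B_r(x_0)\cap\{U^\mu<t\},\qquad O:=B_{4r}(x_0)\cap\{U^\mu<t+1\}.
\]
Let $F\in L^2(O)$ and $p\in L^2_{\rm loc}(O)$ satisfy $\nabla p=\dv F$ in $O$. Then there are $\tilde p\in C^\infty(O')$ and $H\in L^2(O')$ such that
\begin{equation}\label{decomp}
|p-\tilde p|\le H,\quad |\nabla\tilde p|\le H\,I\mu\quad\text{a.e.\ in }O',\qquad \|H\|_{L^2(O')}\lesssim N^{1/2}\|F\|_{L^2(O)}.
\end{equation}
\end{lem}

From this we obtain an estimate for the force that a compact set can exert on a bounded flow. The deduction is carried out in the appendix.

\begin{lem}\label{l.force}
Let $d\ge3$, let $E\subset\overline B_1$ be compact, and let $c>\Cp(E)$. Let $u\in L^\infty(B_1\setminus E)$ solve \eqref{St} in $B_1\setminus E$ with $G\in L^2(B_1\setminus E)$. Extend $u$ and $G$ by zero and set
\[
Y:=c^{1/2}\|u\|_{L^\infty}+\|u\|_{L^2}+\|G\|_{L^2}.
\]
Then there is $h\in L^1(B_{1/8};\R^d)$ with
\begin{equation}\label{h.bounds}
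\|h\|_{L^1}\lesssim c^{1/2}Y,\qquad \int_{\{\dist(\cdot,E)\ge\ell\}}|h|\lesssim\ell^{1-d}\,c\,Y\quad\text{for all }\ell\ge2c,
\end{equation}
such that, for all divergence-free $\varphi\in C_c^\infty(B_{1/8};\R^d)$ and all $\phi\in C_c^\infty(B_{1/8})$,
\begin{align}
\Bigl|\int G:\nabla\varphi-u\cdot\Delta\varphi-h\cdot\varphi\Bigr|&\lesssim\|\varphi\|_{C^2}\bigl(c^{1/2}\|u\|_{L^2}+c^{\frac d{2d-4}}\|G\|_{L^2}\bigr),\label{defect}\\
\Bigl|\int u\cdot\nabla\phi\Bigr|&\lesssim\|\phi\|_{C^1}\,c^{1/2}\|u\|_{L^2}.\label{defect.div}
\end{align}
\end{lem}

\begin{proof}[Proof of Theorem \ref{t.main}]
We first show the following linear statement.
\begin{quote}
$(*)$ If $K$ is polar, $u,G\in L^\infty(D)$, and $(u,p)$ solves \eqref{St} in $D\setminus K$, then $p\in L^2_{\rm loc}(D)$ and $(u,p)$ solves \eqref{St} in $D$.
\end{quote}
Let $d\ge3$. Take a closed ball in $D$ and rescale it to $\overline B_1$. Apply Lemma \ref{l.force} with $E=K\cap\overline B_1$ and let $c\to0$. Since $Y$ stays bounded, $u$ is divergence-free in $B_{1/8}$ and satisfies \eqref{weak} there. Thus it solves \eqref{St} in $B_{1/8}$ with some pressure $p'\in L^2_{\rm loc}(B_{1/8})$. The gradient of $p'-p$ vanishes on the connected set $B_{1/8}\setminus K$. After adding a constant to $p'$ we therefore have $p'=p$ almost everywhere in $B_{1/8}$. As the centre of the ball was arbitrary, $(*)$ follows. If $d=2$, the set $K\times(0,1)$ is polar in $\R^3$, and we apply the case $d=3$ to the fields $u,p,G$, completed by zero components and regarded as independent of $x_3$.

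\smallskip

(i)$\Rightarrow$(iv). Let $\beta\in C_c^\infty(0,1)$. The field $\int\beta'u\,dt$ is bounded in $D$, so it equals $\dv G_1$, where $G_1\in L^\infty(D)$ is the gradient of a Newtonian (or logarithmic) potential. The bounded field $\int\beta u\,dt$ solves \eqref{St} in $D\setminus K$ with $G=G_1-\int\beta\,u\otimes u\,dt$. By $(*)$ it does so in $D$. Hence $u$ is divergence-free in $D\times(0,1)$ and satisfies the weak formulation for all test fields $\beta(t)\varphi(x)$ with divergence-free $\varphi\in C_c^\infty(D;\R^d)$. A general test field is handled by expanding it in a Fourier series in time and multiplying by a cut-off in time.

\smallskip

The implications (iv)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate.

\smallskip

(iii)$\Rightarrow$(i). If $K$ is not polar, some compact subset of $K$ carries a finite measure $\nu\geq 0$, $\nu\neq0$, whose Newtonian (or logarithmic) potential is continuous \cite{AG,Landkof}. By Dini's theorem, applied to the truncations of the kernel, the contribution of $B_r(x)$ to the potential at $x$ tends to zero locally uniformly as $r\to0$. The fundamental solution $\mathsf S$ of the Stokes system is continuous away from the origin, and near the origin it is dominated by a multiple of the same kernel. Therefore $v:=\mathsf S*(\nu e_1)$ is continuous.

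Since $|\nabla\mathsf S(x)|\lesssim|x|^{1-d}$, the bilinear map $Q(u,u'):=\mathsf S*\dv(1_D\,u\otimes u')$ is bounded on $C(\overline D)$. For small $\eps>0$, the contraction principle gives $u\in C(\overline D)$ with $u=\eps v-Q(u,u)$. This field satisfies \eqref{NS} in $D$ with right-hand side $\eps\nu e_1$, so it solves \eqref{NS} in $D\setminus K$. If it solved \eqref{NS} in $D$, then $\nu e_1$ would be a gradient and $\partial_2\nu=0$. This is impossible for a non-zero measure with compact support.

\smallskip

For the Stokes equations one omits the quadratic terms throughout.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.growth}]
The quantity $A(B)$ is invariant under the scaling $u\mapsto r\,u(x_0+r\,\cdot)$ of \eqref{NS}. We may thus take $B=\overline B_1$ and argue near the origin. The sets $E_\lambda:=B\cap(K\cup\{|u|\ge\lambda\})$ are compact and decrease to $B\cap K$. Fix $\alpha>A(B)$. For all large $\lambda$ we have $\Cp(E_\lambda)<c:=\alpha/\lambda$, and so by \eqref{cap}
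\begin{equation}\label{distribution}
|E_\lambda|\lesssim\alpha^3\lambda^{-3}.
\end{equation}
It follows that $u\in L^{3,\infty}(B)\subset L^2(B)$ and that $\limsup_{\lambda\to\infty}\lambda^{-1}\int_{B\setminus E_\lambda}|u|^4\lesssim\alpha^3$.

We apply Lemma \ref{l.force} to $u$ and $G=-u\otimes u$ on $B_1\setminus E_\lambda$, and call $h_\lambda$ the resulting field. By the bounds above,
\[
\limsup_{\lambda\to\infty}c^{1/2}Y\lesssim\alpha+\alpha^2 .
\]
In particular $cY\to0$, and the right-hand sides of \eqref{defect} and \eqref{defect.div} tend to zero. Along a sequence, $h_\lambda$ converges weakly-$*$ to a measure $f$ on $B_{1/8}$ with $|f|(B_{1/8})\lesssim\alpha+\alpha^2$. A compact subset of $B_{1/8}\setminus K$ stays at a fixed positive distance from $E_\lambda$ for large $\lambda$. Hence the second bound in \eqref{h.bounds} shows that $f$ is carried by $K$. Passing to the limit in \eqref{defect} and \eqref{defect.div} by dominated convergence, we find a distribution $p'$ with
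\[
-\Delta u+\dv(u\otimes u)+\nabla p'=f,\qquad\dv u=0\qquad\text{in }B_{1/8}.
\]
Since $\Delta p'=\dv f-\dv\dv(u\otimes u)$, we have $p'\in L^q_{\rm loc}$ for $1<q<3/2$. As in the previous proof, we may normalize $p'$ so that $p'=p$ almost everywhere. This proves (i).

It also shows that $f$ is determined by $(u,p)$ and does not depend on $\alpha$. If $A(B)=0$, we conclude that $f=0$, so $u$ solves \eqref{NS} in $B_{1/8}$. Moreover, \eqref{distribution} gives $\lambda^3|E_\lambda|\to0$, whence $\|u\|_{L^{3,\infty}(B_r)}\to0$ as $r\to0$. We now use the regularity theorem of Kim and Kozono \cite{KK} (see also \cite{MT}): there is $\eps_*>0$ such that every solution of \eqref{NS} in a ball of $\R^3$ whose $L^{3,\infty}$ norm in that ball is at most $\eps_*$ is locally bounded there. Hence $(u,p)$ is smooth near the origin. Conversely, if $u$ extends smoothly, then $E_\lambda=B\cap K$ for large $\lambda$, and $A(B)=0$.
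\end{proof}

\begin{proof}[Proof of Theorem \ref{t.drag}]
If $\mu$ is a measure on $K$ with $U^\mu\le1$, then $u=\mathsf S*(\mu e_1)$ satisfies $|u|\lesssim1$ and $|\mathcal F(u)|=\|\mu\|$. This gives the lower bound.

Now let $u$ be admissible for $\gamma(K)$, and extend it by zero to $K$. A Stokes flow outside a ball that vanishes at infinity is $O(|x|^{2-d})$ \cite[Section V.3]{Galdi}. Hence $R^{-1}\|u\|_{L^2(B_R)}\to0$ as $R\to\infty$. Given a unit vector $e$, choose a divergence-free $\varphi\in C_c^\infty(B_{1/8};\R^d)$ with $\varphi=e$ on $B_{1/16}$ and $\|\varphi\|_{C^2}\lesssim1$. Let $u_R:=u(R\,\cdot)$. For large $R$, integration by parts outside $B_{1/16}$ gives
\[
\int u_R\cdot\Delta\varphi=R^{2-d}\,e\cdot\mathcal F(u).
\]
Let $\alpha>\Cp(K)$. Lemma \ref{l.force}, applied to $u_R$ with $E=R^{-1}K$, $c=R^{2-d}\alpha$ and $G=0$, yields
\[
|e\cdot\mathcal F(u)|\lesssim\alpha+\alpha^{1/2}R^{-1}\|u\|_{L^2(B_R)}.
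\]
We let $R\to\infty$ and then $\alpha\downarrow\Cp(K)$.
\end{proof}

\section{Proof of Lemma \ref{l.pressure}}\label{s.pressure}

\subsection{Strategy for the proof of Lemma \ref{l.pressure}}
Consider a point $x\in O'$ and a dyadic scale $2^{-k}$ at which $\mu$ has little mass near $x$. Most of the ball $B_{2^{-k}}(x)$ then lies in $O$. The ball may still contain components of $O$ on which $p$ takes arbitrary values, so plain averages of $p$ are of no use. We instead form an average $P_k(x)$ with a weight that vanishes where the local potential of $\mu$ is not small. From a point where that potential is small, most lines cross the ball without leaving $O$. By transporting mass along these lines we compare $P_k(x)$ with $P_{k+1}(x)$.

The difference $P_{k+1}-P_k$ is a Littlewood--Paley piece of $F$, as it would be for $\mu=0$, plus an error proportional to the square root of the local mass of $\mu$. Both parts can be summed over $k$ in $L^2$. The function $\tilde p$ is then essentially $P_k$, with $2^{-k}$ the largest scale at which the mass is still small.

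\subsection{The divergence equation along lines of small potential}
Fix $0\le\rho\in C_c^\infty(B_1)$ with $\int\rho=1$. For bounded Borel functions $f,\sigma$ that vanish outside $\overline B_3$, and for $(z,\omega)\in\R^d\times\Sph$, let
\begin{align*}
a[f,\sigma](z,\omega)&:=\int_0^\infty\!\!\int_0^\infty f(z-s\omega)\,\sigma(z+s'\omega)\,(s+s')^{d-1}\,ds\,ds',\\
b[f,\sigma](z,\omega)&:=\int_0^\infty\bigl(f(z)\,\sigma(z+s\omega)-\sigma(z)\,f(z-s\omega)\bigr)\,s^{d-1}\,ds .
\end{align*}
Both functions vanish for $z\notin\overline B_3$, and only $s,s'\le6$ contribute. Differentiation along lines and integration in polar coordinates give
\begin{equation}\label{ab}
\omega\cdot\nabla_za[f,\sigma]=b[f,\sigma],\qquad\int_\Sph b[f,\sigma]\,d\omega=f\int\sigma-\sigma\int f .
\end{equation}
If $g_0\in C_c^\infty(B_3)$ has mean zero, the field
\[
\Bog g_0:=\int_\Sph\omega\,a[g_0,\rho](\cdot,\omega)\,d\omega
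\]
is therefore smooth, vanishes outside $B_3$ and has divergence $g_0$. This is Bogovski\u{\i}'s operator \cite{Bog}, written as a superposition of segments; see \cite{ADM,IMOT} for superpositions of more general curves.

We use the norms
\[
\|f\|_{1/2}:=\|f\|_{L^2}+\Bigl(\iint\frac{|f(z)-f(z')|^2}{|z-z'|^{d+1}}\,dz\,dz'\Bigr)^{1/2},\qquad
\|f\|_{(m)}:=\sup|f|+m^{-1/2}\|f\|_{1/2},
\]
where $m>0$. The first is a norm on $H^{1/2}(\R^d)$.

If $\nu\ge0$ is bounded and compactly supported, $W=U^\nu$ and $0<\delta<1$, then
\begin{equation}\label{truncation}
\int_{B_4}W\lesssim\|\nu\|,\qquad\|\min(W,\delta)\|_{H^1(B_4)}^2\lesssim\delta\|\nu\| .
\end{equation}
The first bound follows from Fubini's theorem. For the second, use $\min(W,\delta)^2\le\delta W$ and test $-\Delta W=c_d\nu$ with $\min(W,\delta)$.

The next two lemmas are proved in the appendix.

\begin{lem}\label{l.lines}
There are $\delta,m_0\in(0,1)$, depending only on $d\geq 3$, with the following property. Let $\nu\ge0$ be bounded and compactly supported, with $\|\nu\|\le m$ for some $m\in(0,m_0]$, and let $W=U^\nu$. Let $g_0\in C_c^\infty(B_3)$ and $g\in C(\R^d)$ have mean zero, let $g=0$ outside $\overline B_3\cap\{W\le\delta\}$, and assume that
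\[
\|g_0\|_{C^1}+\|g-g_0\|_{(m)}\le1 .
\]
Then there is $w\in H^1(\R^d;\R^d)$ such that
\[
\dv w=g,\qquad w=0\text{ outside }\overline B_3\cap\{W\le\tfrac12\},\qquad\|w-\Bog g_0\|_{H^1}\lesssim m^{1/2}.
\]
\end{lem}

Let $r_k:=2^{-k}$. The matrix field $\Sigma:=\nabla\Bog(2^d\rho(2\,\cdot)-\rho)$ is smooth, compactly supported and has mean zero. For $F\in L^2(\R^d)$ and $k\ge0$ we define
\begin{gather*}
\Delta_kF(x):=\int\Sigma(z):F(x+r_kz)\,dz,\qquad F^*:=\sup_{n\ge1}\Bigl|\sum_{1\le k<n}\Delta_kF\Bigr|,\\
\kappa_k(x):=r_k^{2-d}\mu(B_{5r_k}(x)),\qquad \mathcal E_k(x):=\kappa_k(x)^{1/2}\Bigl(r_k^{-d}\int_{B_{5r_k}(x)}|F|^2\Bigr)^{1/2}.
\end{gather*}

\begin{lem}\label{l.sums}
If $U^\mu\le N$, then $\|F^*\|_{L^2}\lesssim\|F\|_{L^2}$ and $\bigl\|\sum_{k\ge0}\mathcal E_k\bigr\|_{L^2}\lesssim N^{1/2}\|F\|_{L^2}$.
\end{lem}

\subsection{Proof of Lemma \ref{l.pressure}}
The statement is invariant under translations and dilations, with $\mu$ replaced by $r^2\mu(x_0+r\,\cdot)$. We may thus assume that $B_r(x_0)=B_1$. We extend $F$ by zero outside $O$ and take $\delta,m_0$ from Lemma \ref{l.lines}. A small constant $\eps=\eps(d)>0$ will be fixed in Step 1.

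\bigskip
\noindent{\bf Step 1: Weighted averages of the pressure.}
For $k\ge0$ let
\begin{align*}
T_k(x)&:=\int\min\bigl(|x-y|^{2-d},\,r_k|x-y|^{1-d}\bigr)\,d\mu(y),&\mathcal G_k&:=\{x\in O':T_k(x)<\eps\},\\
V_k(x)&:=\int\bigl(|x-y|^{2-d}-r_k^{2-d}\bigr)_+\,d\mu(y),&\xi_k&:=(1-2V_k/\delta)_+ .
\end{align*}
The functions $T_k$ are smooth and satisfy
\begin{equation}\label{Tk}
T_{k+1}\le T_k\le r_k\,I\mu,\qquad\kappa_k\le5^{d-1}T_k .
\end{equation}
Since $I\mu$ is bounded, $T_k\to0$ uniformly, and the open sets $\mathcal G_k$ increase to $O'$.

Fix $k\ge0$ and $x\in\mathcal G_k$, and write $\kappa=\kappa_k(x)$. We regard functions of $y$ as functions of the local variable $z=(y-x)/r_k$. Let $\nu(z):=r_k^2\mu(x+r_kz)1_{B_5}(z)$ and $W:=U^\nu$. Then $\|\nu\|=\kappa$, and $W(z)$ is the potential at $y$ of the restriction of $\mu$ to $B_{5r_k}(x)$. If $|y-x|\le3r_k$ and $|y'-x|\ge5r_k$, then
\[
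|y-y'|^{2-d}\le|x-y'|^{2-d}+Cr_k|x-y'|^{1-d}.
\]
Hence $U^\mu(y)\le W(z)+U^\mu(x)+CT_k(x)$ for $|z|\le3$. Since $U^\mu(x)<t$ and $|x|<1$, for small $\eps$ we obtain that
\begin{equation}\label{inside}
\text{the compact set }\{x+r_kz:\ |z|\le3,\ W(z)\le\tfrac12\}\text{ is contained in }O .
\end{equation}

Let $j\in\{k,k+1\}$. For $|z|<4$, the difference $W-V_j$ is the convolution of $\nu$ with the Lipschitz kernel $\min(|z|^{2-d},2^{(j-k)(d-2)})$. So it is non-negative, and both it and its gradient in $z$ are $O(\kappa)$. For small $\eps$, the inequality $V_j\le\delta/2$ therefore implies $W<\delta$, and also $W<1/2$. Together with \eqref{truncation} this gives, in the variable $z$,
\begin{equation}\label{xi}
\xi_j=0\text{ in }B_4\cap\{W\ge\min(\delta,\tfrac12)\},\qquad\|1-\xi_j\|_{L^1(B_4)}+\|1-\xi_j\|^2_{H^1(B_4)}\lesssim\kappa .
\end{equation}

Set $\rho_j^x(y):=r_j^{-d}\rho((y-x)/r_j)$ for $j\ge1$. At the top scale set $\rho_0^x:=\rho$, independently of $x$. By \eqref{xi},
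\begin{equation}\label{Z}
Z_j(x):=\int\rho_j^x\,\xi_j=1+O(\kappa),\qquad j\in\{k,k+1\}.
\end{equation}
We fix $\eps$ so that all of the above holds, $Z_j(x)\ge1/2$ and $\kappa\le m_0$. We then define
\[
P_k(x):=\frac1{Z_k(x)}\int\rho_k^x\,\xi_k\,p,\qquad x\in\mathcal G_k .
\]
By \eqref{inside} and \eqref{xi}, the function $\xi_kp$, taken to be zero where $\xi_k=0$, belongs to $L^2(B_{3r_k}(x))$. Thus $P_k$ is well defined and smooth on $\mathcal G_k$, and $P_0$ is constant. Moreover, $P_k(x)\to p(x)$ at every Lebesgue point $x\in O'$ of $p$.

\bigskip
\noindent{\bf Step 2: Comparison of the averages.}
We claim that for $k\ge1$
\begin{equation}\label{compare}
|P_{k+1}-P_k-\Delta_kF|\lesssim\mathcal E_k,\qquad r_k|\nabla P_k|\lesssim\mathcal MF+\mathcal E_k\qquad\text{in }\mathcal G_k,
\end{equation}
and that $|P_1-P_0|\lesssim\|F\|_{L^2}$ in $\mathcal G_0$.

Fix $x\in\mathcal G_k$ and work in the variable $z$. Suppose that $g,g_0$ satisfy the hypotheses of Lemma \ref{l.lines}, up to a dimensional factor, for all $m>0$ with $\kappa\le m\le m_0$. By \eqref{inside}, the field $w$ of that lemma is an admissible test function in $\nabla p=\dv F$. Hence $\int gp=\int F:\nabla w$, and letting $m\downarrow\kappa$ we get
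\begin{equation}\label{dual}
\Bigl|\int g\,p\,dz-\int F:\nabla\Bog g_0\,dz\Bigr|\lesssim\mathcal E_k(x).
\end{equation}
By \eqref{xi}, $\|\phi\xi_j-\phi\|_{(m)}\lesssim\|\phi\|_{C^1}$ for $\phi\in C_c^\infty(B_3)$ and $j\in\{k,k+1\}$. In view of \eqref{Z}, the following choices are therefore admissible.

First take
\[
g=\frac{2^d\rho(2\,\cdot)\,\xi_{k+1}}{Z_{k+1}(x)}-\frac{\rho\,\xi_k}{Z_k(x)},\qquad g_0=2^d\rho(2\,\cdot)-\rho .
\]
For $k\ge1$, \eqref{dual} is then the first bound in \eqref{compare}. For $k=0$ we replace the last $\rho$ in each formula by $\rho(x+\cdot)$, which is supported in $B_2$, and obtain the bound on $P_1-P_0$.

Next, for $k\ge1$, we have $r_k\partial_iZ_k(x)=\int\partial_i\rho\,(1-\xi_k)\,dz=O(\kappa)$. Take
\[
g=-\frac{\partial_i\rho\;\xi_k}{Z_k(x)}-\frac{r_k\partial_iZ_k(x)}{Z_k(x)^2}\,\rho\,\xi_k,\qquad g_0=-\partial_i\rho .
\]
Then $\int g\,dz=0$ and $\int gp\,dz=r_k\partial_iP_k(x)$. Since $|\int F:\nabla\Bog g_0\,dz|\lesssim\mathcal MF(x)$, the second bound in \eqref{compare} follows.

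\medskip

Now let
\[
H_0:=\|F\|_{L^2}+\mathcal MF+F^*+\sum_{k\ge0}\mathcal E_k .
\]
By Lemma \ref{l.sums}, $\|H_0\|_{L^2(B_1)}\lesssim N^{1/2}\|F\|_{L^2}$. A point of $\mathcal G_k$ lies in $\mathcal G_j$ for all $j\ge k$, so we may sum the differences $P_{j+1}-P_j$ over $j\geq k$. Recalling that $\nabla P_0=0$, we conclude that for all $k\ge0$
\begin{equation}\label{Pk}
|p-P_k|+r_k|\nabla P_k|\lesssim H_0\qquad\text{a.e.\ in }\mathcal G_k .
\end{equation}

\bigskip
\noindent{\bf Step 3: Conclusion.}
Let $\Theta$ be smooth and non-increasing, with $\Theta=1$ on $[0,\eps/4]$ and $\Theta=0$ on $[\eps/2,\infty)$. Set
\[
\chi_0:=\Theta(T_0),\qquad\chi_k:=\Theta(T_k)-\Theta(T_{k-1})\quad(k\ge1).
\]
By \eqref{Tk}, these functions are non-negative, only finitely many are non-zero, and their sum is $1$. The support of $\chi_k$ lies in $\{T_k\le\eps/2\}$. Hence $\tilde p:=\sum_k\chi_kP_k$ is smooth in $O'$, and \eqref{Pk} gives $|p-\tilde p|\lesssim H_0$. Since $\sum_k\nabla\chi_k=0$,
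\begin{equation}\label{grad}
\nabla\tilde p=\sum_{k\ge1}\chi_k\nabla P_k+\sum_{k\ge0}(P_k-p)\nabla\chi_k .
\end{equation}

If $k\ge1$ and $\chi_k(x)\ne0$, then $\eps/4<T_{k-1}(x)\le2r_kI\mu(x)$. By \eqref{Pk}, the first sum in \eqref{grad} is thus $O(H_0\,I\mu)$.

For the second sum, note that $|\nabla T_k|\lesssim I\mu$. The kernel of $T_{k-1}-T_k$ is Lipschitz, vanishes for $|x-y|\le r_k$, and has gradient $O(r_k|x-y|^{-d})$ elsewhere. Summing a geometric series, we find $\sum_{k\ge1}|\nabla(T_{k-1}-T_k)|\lesssim I\mu$. For $k\ge1$ we write
\[
\nabla\chi_k=\Theta'(T_k)\nabla(T_k-T_{k-1})+\bigl(\Theta'(T_k)-\Theta'(T_{k-1})\bigr)\nabla T_{k-1}.
\]
As $T_k$ is monotone in $k$, we have $\sum_k|\Theta'(T_k)-\Theta'(T_{k-1})|\le\int|\Theta''|$. Therefore $\sum_k|\nabla\chi_k|\lesssim I\mu$, and the second sum in \eqref{grad} is $O(H_0\,I\mu)$ as well. So \eqref{decomp} holds with $H=CH_0$. \qed

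\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l.force}]
Take the equilibrium measure of a small closed neighbourhood of $E$ and mollify it at a still smaller scale. This gives $0\le\mu\in C_c^\infty(\R^d)$, supported within distance $c$ of $E$, such that $\|\mu\|\le c$ and $U:=U^\mu$ satisfies $U\le1$ everywhere and $U=1$ on $E$. By \eqref{energy}, $\|I\mu\|_{L^2}\lesssim c^{1/2}$.

In $B_1\setminus E$ let $F:=\nabla u+G$, so that $\nabla p=\dv F$ with $p,F\in L^2_{\rm loc}(B_1\setminus E)$. Suppose that $\tilde p$ is smooth in an open set $O'\subset B_1\setminus E$, that $\eta$ is Lipschitz with compact support in $O'$, and that $v\in H^1_{\rm loc}(O')$ is divergence-free. Testing with $\eta v$ and using $\int v\cdot\nabla(\eta\tilde p)=0$, we obtain
\begin{equation}\label{identity}
\int\eta\,F:\nabla v=\int v\cdot h_\eta,\qquad h_\eta:=(p-\tilde p)\nabla\eta-F\nabla\eta-\eta\nabla\tilde p .
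\end{equation}

\medskip
\noindent{\bf Step 1: Energy estimate.}
For $\frac12\le t\le\frac34$ let $\Omega_t:=B_t\cap\{U<t\}$ and $\Phi(t):=\int_{\Omega_t}|F|^2$. The closure of $\Omega_{3/4}$ is a compact subset of $B_1\setminus E$, so $\Phi$ is bounded. We claim that
\begin{equation}\label{caccioppoli}
\Phi(\tfrac12)\lesssim Y^2 .
\end{equation}
Let $\frac12\le t<s\le\frac34$, $\tau:=(s-t)/4$ and $x_0\in B_t$. We apply Lemma \ref{l.pressure} to $\mu/\tau$, with $N=1/\tau$, the level $t/\tau+2$ and the ball $B_\tau(x_0)$. Then
\[
O'=B_\tau(x_0)\cap\{U<t+2\tau\},\qquad O=B_{4\tau}(x_0)\cap\{U<t+3\tau\}\subset\Omega_s,
\]
and $|p-\tilde p|\le H$, $|\nabla\tilde p|\le\tau^{-1}H\,I\mu$, $\|H\|_{L^2}\lesssim\tau^{-1/2}\Phi(s)^{1/2}$.

Choose $\chi\in C_c^\infty(B_\tau(x_0);[0,1])$ with $\chi=1$ on $B_{\tau/2}(x_0)$ and $|\nabla\chi|\lesssim\tau^{-1}$. The function
\[
\eta:=\chi\,\min\bigl(1,\tau^{-1}(t+\tau-U)_+\bigr)
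\]
has compact support in $O'$ and equals $1$ on $B_{\tau/2}(x_0)\cap\Omega_t$. Moreover, $|h_\eta|\lesssim\tau^{-1}(H+|F|)(1+I\mu)$ in $O'$, and $\|(1+I\mu)u\|_{L^2}\lesssim Y$. So \eqref{identity} with $v=u$ gives
\[
\int\eta|F|^2=\int u\cdot h_\eta+\int\eta\,F:G\lesssim\tau^{-3/2}\,Y\,\Phi(s)^{1/2}.
\]
We cover $B_t$ by $O(\tau^{-d})$ balls $B_{\tau/2}(x_0)$ and use Young's inequality. The result is
\[
\Phi(t)\le\tfrac12\Phi(s)+C(s-t)^{-2d-3}Y^2 .
\]
We iterate this in the standard way \cite[Chapter V, Lemma 3.1]{Giaquinta} along $t_n=\frac34-\frac14\vartheta^n$, where $\vartheta^{2d+3}=\frac34$. The resulting series converges, and $2^{-n}\Phi(t_n)\to0$ because $\Phi$ is bounded. This proves \eqref{caccioppoli}.

\medskip
\noindent{\bf Step 2: The force.}
We apply Lemma \ref{l.pressure} to $4\mu$, with the level $1$ and the ball $B_{1/8}$. Now $O'=B_{1/8}\cap\{U<\frac14\}$ and $O=\Omega_{1/2}$, so $\|H\|_{L^2}\lesssim Y$ by \eqref{caccioppoli}. Let $\psi:=\min(1,(2-16U)_+)$. It vanishes where $U\ge\frac18$, and by \eqref{energy} and \eqref{cap}
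\begin{equation}\label{psi}
|\nabla\psi|\lesssim I\mu,\qquad|B_1\cap\{\psi\ne1\}|\lesssim\min\bigl(1,c^{\frac d{d-2}}\bigr)\le c .
\end{equation}
Let $h:=h_\psi$ in $O'$ and $h:=0$ elsewhere. Then $|h|\lesssim(H+|F|)\,I\mu$ in $O'$. Since $\|I\mu\|_{L^2}\lesssim c^{1/2}$, and $I\mu\lesssim c\,\ell^{1-d}$ where $\dist(\cdot,E)\ge\ell\ge2c$, both bounds in \eqref{h.bounds} follow.

We use \eqref{identity} with $v=\varphi$ and with $\eta$ equal to $\psi$ times a cut-off in $B_{1/8}$ that is $1$ near the support of $\varphi$. After an integration by parts,
\[
\int h\cdot\varphi=\int\psi\,F:\nabla\varphi=\int\psi\,(G:\nabla\varphi-u\cdot\Delta\varphi)-\int u\cdot(\nabla\varphi\,\nabla\psi).
\]
By \eqref{psi} and the Cauchy--Schwarz inequality, this implies \eqref{defect}. In the same way, \eqref{defect.div} follows from $\int u\cdot\nabla(\psi\phi)=0$.
\end{proof}

\bigskip

\begin{proof}[Proof of Lemma \ref{l.lines}]
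In this proof $C$ and $\lesssim$ do not depend on $\delta$, while $C_\delta$ may. Norms of functions of $(z,\omega)$ are taken in $z$, and bounds for them are uniform in $\omega$. We use the elementary product rules
\begin{equation}\label{product}
\|ff'\|_{1/2}\le\sup|f|\,\|f'\|_{1/2}+\|f\|_{1/2}\sup|f'|,\qquad\|ff'\|_{1/2}\lesssim\|f\|_{C^1}\|f'\|_{1/2}.
\end{equation}
They imply $\|ff'\|_{(m)}\le\|f\|_{(m)}\|f'\|_{(m)}$ and $\|ff'\|_{(m)}\lesssim\|f\|_{C^1}\|f'\|_{(m)}$. Since $a$ and $b$ are integrals over bounded sets of products of translates, the same rules hold for them up to a dimensional factor.

Let $X:=\overline B_3\cap\{W\le\delta\}$, $\xi:=(1-W/\delta)_+$ and $\sigma:=\rho\xi/\int\rho\xi$. If $m_0$ is a small multiple of $\delta$, then \eqref{truncation} gives
\begin{equation}\label{sigma}
\sigma=0\text{ outside }X,\qquad\int\sigma=1,\qquad\sup|\sigma|\le C,\qquad\|\sigma-\rho\|_{(m)}\le C_\delta .
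\end{equation}
Consequently, if $f$ vanishes outside $X$ and $\|f-g_0\|_{(m)}\le C_\delta$, then
\begin{equation}\label{bilinear}
\|a[f,\sigma]-a[g_0,\rho]\|_{(m)}+\|b[f,\sigma]-b[g_0,\rho]\|_{(m)}\le C_\delta,\qquad
\|a[g_0,\rho]\|_{C^1}+\|b[g_0,\rho]\|_{C^1}\le C .
\end{equation}

\medskip
\noindent{\bf Step 1: Selection of the lines.}
As in the classical projection theorems for capacities \cite[Chapter 9]{Mattila}, we project the measure. Let $\Pi_\omega$ be the orthogonal projection onto $\omega^\perp$, and set
\[
W_\omega(z):=\int|\Pi_\omega(z-y)|^{2-d}\,d\nu(y),\qquad\theta(z,\omega):=(1-2W_\omega(z))_+ .
\]
The function $\theta(\cdot,\omega)$ is constant along lines of direction $\omega$. It vanishes where $W\ge\frac12$, because $W_\omega\ge W$. Fix $\chi\in C_c^\infty((-4,4);[0,1])$ with $\chi=1$ on $[-3,3]$, and let
\[
q(z,\omega):=\chi(z\cdot\omega)\,\chi(|\Pi_\omega z|)\,(1-\theta(z,\omega)).
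\]
Thus $0\le q\le1$, and $q=1-\theta$ on $\overline B_3$. We claim that
\begin{equation}\label{q}
\int_\Sph q(z,\omega)\,d\omega\le C\delta\quad\text{for }z\in X,\qquad\|q\|_{(m)}\le C .
\end{equation}
In spherical coordinates, $\int_\Sph|\Pi_\omega z|^{2-d}d\omega=\pi|\mathbb S^{d-2}|\,|z|^{2-d}$. Hence $\int_\Sph W_\omega\,d\omega=CW$, which gives the first bound.

For the second, identify $\omega^\perp$ with $\R^{d-1}$ and let $\nu_\omega$ be the push-forward of $\nu$ under $\Pi_\omega$. It is bounded and compactly supported. In $\R^{d-1}$, the kernel $|z|^{2-d}$ is a multiple of the fundamental solution of $(-\Delta)^{1/2}$. So $W_\omega\in\dot H^{1/2}(\R^{d-1})$ and $(-\Delta)^{1/2}W_\omega=C\nu_\omega$. The function $1-\theta=\min(2W_\omega,1)$ is a non-decreasing, $2$-Lipschitz function of $W_\omega$. Writing the scalar product of $\dot H^{1/2}$ as a double integral of differences, we find
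\[
\|1-\theta\|_{\dot H^{1/2}(\R^{d-1})}^2\le2\langle1-\theta,W_\omega\rangle_{\dot H^{1/2}}=C\int(1-\theta)\,d\nu_\omega\le Cm .
\]
In addition, $\int(1-\theta)^2\le2\int W_\omega\le Cm$ on the ball of radius $4$ in $\R^{d-1}$. Hence $\chi(|\cdot|)(1-\theta)$ has norm at most $Cm^{1/2}$ in $H^{1/2}(\R^{d-1})$. By Plancherel's theorem, the same is true in $H^{1/2}(\R^d)$ for its tensor product with $\chi$. This proves \eqref{q}.

\medskip
\noindent{\bf Step 2: Correction of the divergence.}
Let $\mathcal X$ be the Banach space of bounded Borel functions $f\in H^{1/2}(\R^d)$ that vanish outside $X$ and have mean zero, with the norm $\|\cdot\|_{(m)}$. For $f\in\mathcal X$, write $b=b[f,\sigma]$ and define
\[
Lf:=\int_\Sph q\,b\,d\omega .
\]
Each term of $b$ contains a factor $f(z)$ or $\sigma(z)$, so $Lf$ vanishes outside $X$. It has mean zero, because $qb=\omega\cdot\nabla((1-\theta)a[f,\sigma])$. Splitting $\sigma=\rho+(\sigma-\rho)$ and using \eqref{product} and \eqref{sigma}, we get
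\begin{equation}\label{b}
\sup|b|\le C\sup|f|,\qquad\|b\|_{1/2}\le C\|f\|_{1/2}+C_\delta\,m^{1/2}\sup|f| .
\end{equation}
Let $|\cdot|_\omega$ denote the norm of $L^2(\Sph)$. For $z\in X$ and any $z'$, the first bound in \eqref{q} and the Cauchy--Schwarz inequality give
\begin{align*}
|Lf(z)|&\le C\min\bigl(\delta\sup|f|,\ \delta^{1/2}|b(z,\cdot)|_\omega\bigr),\\
|Lf(z)-Lf(z')|&\le C\delta^{1/2}|b(z,\cdot)-b(z',\cdot)|_\omega+C\sup|f|\;|q(z,\cdot)-q(z',\cdot)|_\omega .
\end{align*}
The last inequality is symmetric in $z,z'$, and it is trivial if neither point lies in $X$. Hence it holds for all $z,z'$. Integrating, and using \eqref{q} and \eqref{b}, we arrive at
\[
\sup|Lf|\le C\delta\sup|f|,\qquad\|Lf\|_{1/2}\le C\delta^{1/2}\|f\|_{1/2}+C_\delta\,m^{1/2}\sup|f| .
\]
We now fix $\delta$ so that $C\delta^{1/2}\le\frac12$ in these two estimates. From here on $C_\delta$ is a dimensional constant. By induction, $\|L^nf\|_{(m)}\lesssim(n+1)2^{-n}\|f\|_{(m)}$ for all $f\in\mathcal X$.

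We have $g\in\mathcal X$, and \eqref{bilinear}, \eqref{q} and the product rules give $\|Lg\|_{(m)}\lesssim1$. Therefore $f:=\sum_{n\ge0}L^ng$ is a well-defined element of $\mathcal X$, and
\begin{equation}\label{f}
f-Lf=g,\qquad\|f-g_0\|_{(m)}\lesssim1 .
\end{equation}

\medskip
\noindent{\bf Step 3: Conclusion.}
With this $f$, set
\[
w:=\int_\Sph\omega\,\theta\,a[f,\sigma]\,d\omega .
\]
The field $w$ vanishes outside $\overline B_3\cap\{W\le\frac12\}$. Since $\theta$ is constant along lines, \eqref{ab} and \eqref{f} give
\[
\dv w=\int_\Sph\theta\,b[f,\sigma]\,d\omega=f-Lf=g .
\]
Moreover, $w-\Bog g_0=\int_\Sph\omega\,R\,d\omega$, where
\[
R:=a[f,\sigma]-a[g_0,\rho]-q\,a[f,\sigma],\qquad\omega\cdot\nabla R=b[f,\sigma]-b[g_0,\rho]-q\,b[f,\sigma].
\]
By \eqref{bilinear}, \eqref{q} and the product rules, $\|R\|_{1/2}+\|\omega\cdot\nabla R\|_{1/2}\lesssim m^{1/2}$.

The remaining half derivative comes from the velocity averaging lemma \cite{GLPS}, whose proof in this case is short. For $\zeta\in\R^d$ we have $\int_\Sph(1+(\omega\cdot\zeta)^2)^{-1}d\omega\lesssim(1+|\zeta|)^{-1}$. Taking Fourier transforms in $z$ and using the Cauchy--Schwarz inequality,
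\[
(1+|\zeta|)^2\Bigl|\int_\Sph\omega\,\hat R(\zeta,\omega)\,d\omega\Bigr|^2\lesssim(1+|\zeta|)\int_\Sph\bigl(1+(\omega\cdot\zeta)^2\bigr)|\hat R(\zeta,\omega)|^2\,d\omega .
\]
Integration in $\zeta$ yields $\|w-\Bog g_0\|_{H^1}^2\lesssim m$.
\end{proof}

\bigskip

\begin{proof}[Proof of Lemma \ref{l.sums}]
The first estimate is the usual bound for maximal singular integrals, and we recall the argument of \cite{DR}. The Fourier multiplier of $\Delta_k$ is $O(\min(r_k|\zeta|,(r_k|\zeta|)^{-1}))$. Hence $\mathcal T:=\sum_{k\ge1}\Delta_k$ is bounded on $L^2$. Let $J_n$ be the convolution with $r_n^{-d}\rho(\cdot/r_n)$. The operator
\[
\mathcal R_n:=\sum_{1\le k<n}\Delta_k-J_n\mathcal T=(1-J_n)\sum_{1\le k<n}\Delta_k-J_n\sum_{k\ge n}\Delta_k
\]
has a multiplier that is $O(\min(r_n|\zeta|,(r_n|\zeta|)^{-1}))$. By Plancherel's theorem, $\sum_n\|\mathcal R_nF\|_{L^2}^2\lesssim\|F\|_{L^2}^2$. The estimate now follows from
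\[
F^*\lesssim\mathcal M(\mathcal TF)+\Bigl(\sum_n|\mathcal R_nF|^2\Bigr)^{1/2}.
\]

The second estimate is an elementary relative of Wolff's inequality \cite{HW}. Let $\lambda:=|F|^2\,dx$, $\mu_k(x):=\mu(B_{5r_k}(x))$ and $\lambda_k(x):=\lambda(B_{5r_k}(x))$, so that $\mathcal E_k=r_k^{1-d}(\mu_k\lambda_k)^{1/2}$. For $j\ge k$, Fubini's theorem gives
\[
\int\mathcal E_k\mathcal E_j\,dx\le\frac{(r_kr_j)^{1-d}}2\int(\mu_k\lambda_j+\lambda_k\mu_j)\,dx\lesssim r_k^{1-d}\,r_j\,(\mu\otimes\lambda)\bigl(\{|y-y'|\le10r_k\}\bigr).
\]
We sum first over $j\ge k$ and then over $k$, and obtain
\[
\Bigl\|\sum_k\mathcal E_k\Bigr\|_{L^2}^2\lesssim\iint|y-y'|^{2-d}\,d\mu(y)\,d\lambda(y')=\int U^\mu|F|^2\le N\|F\|_{L^2}^2 .\qedhere
\]
\end{proof}

\end{document}
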